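\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Keller-Segel heat kernel bound: a short proof]
{A short proof of the upper heat kernel bound for Keller-Segel particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutiah and Kinzebulatov constructed the semigroup of the Keller-Segel
particle system in $L^2(dx)$ and bounded its heat kernel from above, for
small strength of attraction $\nu$. We give a short elementary proof of
their theorem, based on one linear differential inequality for a
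Gaussian-weighted $L^2$ norm of the kernel. The proof gives the heat kernel
bound for all $\nu<4$ and the holomorphic semigroup in $L^2(dx)$ for all
$\nu<2$. It works without change in higher dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider $N\ge2$ particles in the plane, driven by independent Brownian
motions $B^i$ and attracting each other with strength $\nu\ge0$:
\begin{equation}\label{ks}
 dX_t^i=-\frac\nu N\sum_{j\ne i}\frac{X_t^i-X_t^j}{|X_t^i-X_t^j|^2}\,dt
 +\sqrt2\,dB_t^i,\qquad 1\le i\le N.
\end{equation}
This is the particle version of the Keller-Segel model, and its blow-up
threshold is $\nu=4$. The main theorem of Boutiah and Kinzebulatov
\cite[Theorem 1]{BK} concerns the range
\begin{equation}\label{BKcond}
 \nu<\max_{1\le\beta<2}\left[
 \frac{N^{1-\beta}(N-1)^{1-\beta/2}}{2^{1+\beta}}
 \frac{\Gamma(\frac12-\frac\beta4)^2}{\Gamma(\frac12+\frac\beta4)^2}
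 +\left(\frac{N-2}{N}\right)^{\beta/2}\right]^{-1/\beta}.
\end{equation}
It has three parts. The heat kernels of the regularized systems obey an
upper bound that is uniform in the regularization. The regularized
semigroups converge in $L^2(\R^{2N},dx)$ to a holomorphic semigroup. The
limit has an integral kernel, and for $0<t\le T$
\[
 p(t,x,y)\le Ct^{-N}\prod_{i<j}
 \left(1+\frac t{|y_i-y_j|^2}\right)^{\nu/(2N)}.
\]

Our aim is to prove all three parts by elementary means. Let $\psi_\eps$ be
the invariant density of the regularized system, $q_\eps$ its heat kernel
with respect to $\psi_\eps\,dy$, and $n$ the dimension of the configuration
space. It is classical that
\[
 E(t)=\int q_\eps(t,x,y)^2\,e^{\frac{|x-y|^2}{4t}}\,\psi_\eps(y)\,dy
\]
decreases in $t$. We keep the two negative terms in $E'$ that are discarded
in the proof of this fact. One of them controls the part of the integral
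that is far from $x$. The other one, together with conservation of mass,
controls the part near $x$. The result is
\begin{equation}\label{ode_intro}
 tE'(t)+nE(t)\le\frac C{t^{n/2}\psi_{\eps+t}(x)}.
\end{equation}
One integration and one application of the Cauchy-Schwarz inequality then
give the heat kernel bound, already with a Gaussian factor. Thanks to this
factor, the estimates in $L^2(dx)$ reduce to H\"older's inequality. The
regularized semigroups converge because $\psi_\eps$ is monotone in $\eps$.

Apart from calculus, we use only textbook facts about smooth bounded drifts
and about semigroups. They are stated in Appendix~\ref{app}.

\subsection{Literature}
For the probabilistic theory of \eqref{ks} see \cite{CP,FJ,FT} and the
recent paper of Tardy \cite{T}.

The proof in \cite{BK} combines a fractional many-particle Hardy inequality,
a fractional factorization of the resolvent, an extrapolation theorem, a
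Lyapunov estimate for the weight and the desingularization theorem of
\cite{KSS}. The Gaussian factor is added afterwards by a theorem of Coulhon
and Sikora \cite{CS}. In dimensions $d\ge3$ the bound is proved by Moser's
iterations \cite{BK,BKM,K}.

A second route to the kernel bound is pointed out in \cite{BK,BKM}. One
checks that the invariant density is a Muckenhoupt $A_2$ weight (see also
\cite{T}), and applies the weighted Poincar\'e inequality of Fabes, Kenig
and Serapioni \cite{FKS} and the Gaussian estimates of Sturm \cite{St}. This
covers all $\nu<4$, so the range of $\nu$ in our kernel bound is not new.
That route is short to cite, but it rests on weighted Sobolev inequalities
and Moser's iterations, and it produces a semigroup in the weighted space
only. Unweighted estimates for operators with a fixed $A_2$ weight are
developed in \cite{CMR}. The proof below uses none of these results.

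Several of our steps are borrowed. The monotonicity of $E$ goes back to
Aronson \cite{A}, and the passage from $E$ to a pointwise bound is that of
Grigor'yan \cite{G}. Playing the energy against the conserved mass is Nash's
idea \cite{N}. The closest argument known to us is due to Mourrat and Otto
\cite{MO}, who combine a Nash inequality anchored at the pole with a
polynomial moment of the kernel, and close a nonlinear system of
differential inequalities. With a Gaussian moment this system is replaced by
the single linear inequality \eqref{ode_intro}. The confining effect of the
Gaussian weight is familiar from self-similar variables \cite{EK}.
Lemma~\ref{local} is a weighted form of the usual pseudo-Poincar\'e argument
\cite{SC}, and Section~\ref{limit} adapts the proof of monotone convergence
of quadratic forms \cite{Ka,Si}. Integrability estimates for the weight that
are close to \eqref{w3} can be found in \cite{FT,BKM,T}, and the integrability
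condition $r'\nu<2d$ that we use appears for $d\ge3$ in
\cite[Proposition 2]{K}.

\subsection{Notation}
The particles live in $\R^d$, $d\ge2$; the Keller-Segel case is $d=2$. Put
\[
 n=dN,\qquad \gamma=\frac{\nu(N-1)}2,\qquad
 |z|_\eps=(|z|^2+\eps)^{1/2},\qquad
 \Gamma_t(x)=(4\pi t)^{-n/2}e^{-\frac{|x|^2}{4t}}.
\]
As in \cite{BK}, for $\eps\ge0$ and $t>0$ we define
\[
 \psi_\eps(x)=\prod_{i<j}|x_i-x_j|_\eps^{-\nu/N},\qquad
 \varphi_{t,\eps}(x)=\frac{\psi_\eps(x)}{\psi_{\eps+t}(x)}
 =\prod_{i<j}\left(1+\frac t{|x_i-x_j|_\eps^2}\right)^{\nu/(2N)},
\]
and $\varphi_t=\varphi_{t,0}$. Note that $\varphi_{t,\eps}\le\varphi_t$.

Integrals are over $\R^n$ and with respect to Lebesgue measure unless
indicated otherwise, and $\fint$ is the average. We write
$L^r=L^r(\R^n,dx)$ and $r'=r/(r-1)$. Constants $A,C,c>0$ depend only on
$d,N,\nu$ and on $r$ where it is present; other dependences are shown. In
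particular, they do not depend on $\eps,t,x,y$.

\subsection{Organization}
Section~\ref{main} contains the results and their comparison with \cite{BK}.
Theorem~\ref{thm1} is proved in Section~\ref{proof1}. In
Section~\ref{proofcor} the same argument, with another exponential weight,
gives the sharp constant in the Gaussian.

\section{Brownian particles in dimensions $d\ge2$}\label{main}

For $\eps>0$ let
\[
 \Lambda_\eps=-\Delta+b_\eps\cdot\nabla
 =-\psi_\eps^{-1}\operatorname{div}(\psi_\eps\nabla),\qquad
 b_{\eps,i}(x)=\frac\nu N\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|_\eps^2},
\]
and let $p_\eps(t,x,y)$ be the integral kernel of $e^{-t\Lambda_\eps}$ with
respect to $dy$.

\begin{theorem}\label{thm1}
Let $d\ge2$, $N\ge2$ and $0\le\nu<2d$.
\begin{enumerate}[label=(\roman*)]
\item For all $\eps>0$, $t>0$ and $x,y\in\R^n$,
\[
 0<p_\eps(t,x,y)\le Ct^{-n/2}\varphi_{t,\eps}(y)\,e^{-\frac{|x-y|^2}{9t}}.
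\]
\item Let $\frac{2d}{2d-\nu}<r<\infty$. For every $f\in L^r$ the limit
\[
 e^{-t\Lambda}f:=\lim_{\eps\downarrow0}e^{-t\Lambda_\eps}f
\]
exists in $L^r$, locally uniformly in $t\ge0$. It defines a strongly
continuous, bounded holomorphic semigroup on $L^r$. This semigroup preserves
positivity and, like $e^{-t\Lambda_\eps}$, is an $L^\infty$ contraction. The
semigroups for different $r$ are consistent.
\item For every $t>0$ the operator $e^{-t\Lambda}$ has an integral kernel,
and
\[
 0\le p(t,x,y)\le Ct^{-n/2}\varphi_t(y)\,e^{-\frac{|x-y|^2}{9t}}
 \qquad\text{for a.e. }x,y\in\R^n.
\]
\end{enumerate}
\end{theorem}

A small change in the proof improves the Gaussian factor.

\begin{corollary}\label{cor1}
Under the assumptions of Theorem~\ref{thm1}, for all $\eps,t>0$ and
$x,y\in\R^n$,
\[
 p_\eps(t,x,y)\le Ct^{-n/2}\varphi_{t,\eps}(y)
 \left(1+\frac{|x-y|^2}{4t}\right)^{\frac n2+\frac{\nu(N-1)}4}
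 e^{-\frac{|x-y|^2}{4t}}.
\]
The kernel $p$ satisfies the same bound a.e., with $\varphi_t$ in place of
$\varphi_{t,\eps}$.
\end{corollary}

\subsection{Comments}
1.~For $d=2$ and $\nu<2$, assertion (ii) covers every $r\in[2,\infty)$.
Condition \eqref{BKcond} implies $\nu<2$. Indeed, if $N\ge3$, then dropping
the first term in the brackets gives $\nu<\sqrt{N/(N-2)}\le\sqrt3$. Let
$N=2$. Since $\Gamma$ decreases on $(0,1]$, the quotient
$\Gamma(\frac12-\frac\beta4)/\Gamma(\frac12+\frac\beta4)$ is at least
$\Gamma(\frac14)/\Gamma(\frac34)>2$. So the bracket exceeds
$4^{1-\beta}>2^{-\beta}$, and again $\nu<2$. Hence Theorem~\ref{thm1} and
Corollary~\ref{cor1} contain Theorem~1 and Corollary~1 of \cite{BK} in full,
with constants independent of $T$.

2.~For $d\ge3$, Theorem~\ref{thm1} contains \cite[Theorem 3]{BK}, which
assumes $\nu<2(d-2)$, $r\ge2$ and $r>\frac{2(d-2)}{2(d-2)-\nu}$. Our
condition on $r$ is equivalent to $r'\nu<2d$.

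3.~The proof relies on the gradient form of the drift. It does not give the
Sobolev regularity of the resolvent that is a by-product of the method of
\cite{BK}, and it does not apply to the stable-driven particles of
\cite[Theorem 2]{BK}.

\section{Proof of Theorem \ref{thm1}}\label{proof1}

\subsection{Preliminaries}
The first lemma contains all that we need to know about the interaction.

\begin{lemma}\label{weight}
For all $\eps\ge0$, $0<s\le t$ and $x,y\in\R^n$,
\begin{gather}
 \psi_{\eps+t}\le\psi_{\eps+s}\le(t/s)^{\gamma/2}\psi_{\eps+t},\label{w1}\\
 \psi_{\eps+t}(y)\le\bigl(1+\sqrt{2/t}\,|x-y|\bigr)^\gamma\psi_{\eps+t}(x),
 \label{w2}\\
 \fint_{B(x,\sqrt t)}\varphi_t\le C,\label{w3}\\
 \fint_{B(x,\sqrt t)}\psi_\eps\le A\psi_{\eps+t}(x)\le A\psi_\eps(x).
 \label{w4}
\end{gather}
\end{lemma}

\begin{proof}
We have $|z|^2_{\eps+s}\le|z|^2_{\eps+t}\le(t/s)|z|^2_{\eps+s}$. Also,
$z\mapsto|z|_{\eps+t}$ is $1$-Lipschitz and not smaller than $\sqrt t$, so
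\[
 |x_i-x_j|_{\eps+t}\le\bigl(1+\sqrt{2/t}\,|x-y|\bigr)|y_i-y_j|_{\eps+t}.
\]
Taking products over the pairs gives \eqref{w1} and \eqref{w2}.

In \eqref{w3} we may take $t=1$, by scaling. Put
$g(z)=(1+|z|^{-2})^{\nu/4}$, $z\in\R^d$. Since $\nu/2<d$, the integrals of
$g$ over the unit balls of $\R^d$ are uniformly bounded. By the
arithmetic-geometric mean inequality,
\[
 \varphi_1(y)=\prod_{i=1}^N\Bigl(\prod_{j\ne i}g(y_i-y_j)\Bigr)^{1/N}
 \le\frac1N\sum_{i=1}^N\prod_{j\ne i}g(y_i-y_j).
\]
Integrate the $i$-th summand over $|y_j-x_j|<1$ for each $j\ne i$, and then
over $|y_i-x_i|<1$. This proves \eqref{w3}. Finally,
$\psi_\eps\le\varphi_t\psi_{\eps+t}$, so \eqref{w4} follows from \eqref{w2}
and \eqref{w3}.
\end{proof}

From now on $\eps>0$. Put
\[
 V(t,x)=t^{n/2}\psi_{\eps+t}(x).
\]

\begin{lemma}\label{local}
Let $R\ge1$ and $\delta>0$. For all $t>0$, $x\in\R^n$ and real
$v\in C^1(\R^n)$,
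\[
 \int_{B(x,R\sqrt t)}v^2\psi_\eps
 \le\delta t\int|\nabla v|^2\psi_\eps
 +\frac{C_{R,\delta}}{V(t,x)}
 \Bigl(\int_{B(x,2R\sqrt t)}|v|\psi_\eps\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $h^2=t\min\{1,\delta/(2A)\}$ and $v_h(y)=\fint_{B(y,h)}v$. Then
\[
 |v(y)-v_h(y)|^2\le h^2\int_0^1\fint_{B(0,h)}|\nabla v(y+\tau z)|^2\,dz\,d\tau.
\]
Multiply by $\psi_\eps(y)$, integrate, and shift $y$ by $\tau z$. By
\eqref{w4},
\[
 \int|v-v_h|^2\psi_\eps
 \le h^2\int|\nabla v(y)|^2
 \Bigl(\int_0^1\fint_{B(y,\tau h)}\psi_\eps\,d\tau\Bigr)dy
 \le\frac{\delta t}2\int|\nabla v|^2\psi_\eps.
\]
On $B(x,2R\sqrt t)$ we have
$\psi_\eps\ge\psi_{\eps+t}\ge c_R\psi_{\eps+t}(x)$, by \eqref{w2}. Hence
\[
 |v_h|\le\frac{C_{R,\delta}}{V(t,x)}\int_{B(x,2R\sqrt t)}|v|\psi_\eps
 \qquad\text{on }B(x,R\sqrt t).
\]
Also, $\int_{B(x,R\sqrt t)}\psi_\eps\le C_RV(t,x)$, by \eqref{w4} and
\eqref{w1}. It remains to use $v^2\le2|v-v_h|^2+2v_h^2$.
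\end{proof}

\subsection{A priori upper bound}
The kernel $q_\eps(t,x,y)=p_\eps(t,x,y)/\psi_\eps(y)$ is positive and
symmetric in $x,y$, see (A1) and (A2) in Appendix~\ref{app}. The next
proposition is the main step.

\begin{proposition}\label{key}
For all $t>0$ and $x\in\R^n$,
\[
 E(t,x):=\int q_\eps(t,x,y)^2e^{\frac{|x-y|^2}{4t}}\psi_\eps(y)\,dy
 \le\frac C{V(t,x)}.
\]
\end{proposition}

\begin{proof}
Fix $x$ and put
\[
 u(t,y)=q_\eps(t,x,y),\qquad \xi(t,y)=\frac{|x-y|^2}{4t},\qquad v=ue^{\xi/2}.
\]
Then $\psi_\eps\partial_tu=\operatorname{div}(\psi_\eps\nabla u)$,
$\int u\psi_\eps=1$ and $E=\int v^2\psi_\eps$. Since
\[
 \nabla u\cdot\nabla(ue^\xi)
 =(\nabla v-\tfrac12v\nabla\xi)\cdot(\nabla v+\tfrac12v\nabla\xi)
 =|\nabla v|^2-\tfrac14|\nabla\xi|^2v^2,
\]
integration by parts gives
\begin{equation}\label{energy}
 tE'=-2t\int|\nabla v|^2\psi_\eps-\int Wv^2\psi_\eps,
 \qquad W:=-t\bigl(\partial_t\xi+\tfrac12|\nabla\xi|^2\bigr).
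\end{equation}
To justify this, note that $u(t,y)=p_\eps(t,y,x)/\psi_\eps(x)$ and that
$\psi_\eps$ is bounded. By \eqref{classical} with $\kappa=5$, the functions
$v$ and $\nabla v$ have Gaussian decay in $y$, locally uniformly in $t>0$. So
one can insert a cutoff in $y$, integrate in time and remove the cutoff. The
same estimate shows that $E=O(t^{-n/2})$ as $t\downarrow0$, with a constant
that depends on $\eps$ and $x$.

For our $\xi$ we have $W=|x-y|^2/(8t)$. Thus $W\ge0$ everywhere, and $W\ge n$
outside $B(x,R\sqrt t)$, where $R=\sqrt{8n}$. Therefore
\[
 tE'+nE\le-2t\int|\nabla v|^2\psi_\eps+n\int_{B(x,R\sqrt t)}v^2\psi_\eps.
\]
Apply Lemma~\ref{local} with $\delta=2/n$. The gradient terms cancel. On
$B(x,2R\sqrt t)$ we have $v\le e^{R^2/2}u$, and $\int u\psi_\eps=1$. So
\[
 tE'+nE\le\frac C{V(t,x)},\qquad\text{that is,}\qquad
 (t^nE)'\le\frac{Ct^{n/2-1}}{\psi_{\eps+t}(x)}.
\]
Since $t^nE\to0$ as $t\downarrow0$, and $\psi_{\eps+s}\ge\psi_{\eps+t}$ for
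$s\le t$, integration over $(0,t)$ gives
$t^nE\le Ct^{n/2}/\psi_{\eps+t}(x)$.
\end{proof}

We can now prove (i). Put $K(t,x,y)=(V(t,x)V(t,y))^{-1/2}$. By \eqref{w1},
$K(s,x,y)\le CK(t,x,y)$ for $t/4\le s\le2t$. By \eqref{w2},
\begin{equation}\label{convert}
 K(t,x,y)\psi_\eps(y)
 \le\bigl(1+\sqrt{2/t}\,|x-y|\bigr)^{\gamma/2}\,t^{-n/2}\varphi_{t,\eps}(y).
\end{equation}
Since $|x-z|^2+|y-z|^2\ge\frac12|x-y|^2$, the semigroup property, the
Cauchy-Schwarz inequality and Proposition~\ref{key} give
\begin{equation}\label{qbound}
\begin{aligned}
 q_\eps(t,x,y)
 &=\int q_\eps(\tfrac t2,x,z)\,q_\eps(\tfrac t2,y,z)\,\psi_\eps(z)\,dz\\
 &\le e^{-\frac{|x-y|^2}{8t}}\sqrt{E(\tfrac t2,x)E(\tfrac t2,y)}
 \le CK(t,x,y)\,e^{-\frac{|x-y|^2}{8t}}.
\end{aligned}
\end{equation}
Multiply by $\psi_\eps(y)$, use \eqref{convert}, and absorb the power of
$|x-y|/\sqrt t$ into the exponential. This proves (i).

\subsection{Uniform estimates in $L^r$}
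For holomorphy we need a bound on the time derivative as well.

\begin{lemma}\label{deriv}
We have $p_\eps+t|\partial_tp_\eps|\le CG_t$, where
$G_t(x,y):=\Gamma_{9t}(x-y)\varphi_t(y)$.
\end{lemma}

\begin{proof}
The bound on $p_\eps$ follows from (i). Fix $t,x,y$ and write
$Q(s)=q_\eps(s,x,y)$, $K=K(t,x,y)$ and $\omega=e^{-|x-y|^2/(32t)}$. Let
$s\in[t,2t]$. By \eqref{qbound}, $0<Q(s)\le CK\omega^2$. Moreover,
\[
 Q(s)=\bigl\langle e^{-(s-t/2)\Lambda_\eps}q_\eps(\tfrac t4,x,\cdot),\,
 q_\eps(\tfrac t4,y,\cdot)\bigr\rangle_{L^2(\psi_\eps dx)}.
\]
So the spectral theorem and Proposition~\ref{key} give
$|Q''(s)|\le Ct^{-2}K$. By Taylor's formula with step $h=t\omega$,
\[
 |Q'(t)|\le\frac{|Q(t+h)-Q(t)|}h+h\sup_{[t,2t]}|Q''|\le\frac{CK\omega}t.
\]
Multiply by $\psi_\eps(y)$ and use \eqref{convert} as before.
\end{proof}

Let $r$ be as in (ii), so that $r'\nu<2d$. The function $\varphi_t^{r'}$ is
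the weight $\varphi_t$ with $\nu$ replaced by $r'\nu$, so it satisfies
\eqref{w3}. Summing over a tiling of $\R^n$ by cubes of diameter $\sqrt t$,
we get $\int\Gamma_{9t}(x-y)\varphi_t(y)^{r'}dy\le C$. Hence, by H\"older's
inequality,
\begin{equation}\label{holder}
 \int G_t(x,y)|f(y)|\,dy\le CM_tf(x),\qquad
 M_tf:=(\Gamma_{9t}*|f|^r)^{1/r},\qquad\|M_tf\|_r=\|f\|_r.
\end{equation}
Together with Lemma~\ref{deriv}, this yields
\begin{equation}\label{unif}
 \|e^{-t\Lambda_\eps}\|_{r\to r}\le C,\qquad
 \|e^{-(t+h)\Lambda_\eps}-e^{-t\Lambda_\eps}\|_{r\to r}\le\frac{Ch}t,
 \qquad t,h>0.
\end{equation}
Since $\int p_\eps(t,x,y)\,dy=1$, we may also apply \eqref{holder} to
$y\mapsto f(y)-f(x)$. Integrating the $r$-th power in $x$, we obtain for
every $f\in L^r$
\begin{equation}\label{equi}
 \sup_{\eps>0}\|e^{-t\Lambda_\eps}f-f\|_r^r
 \le C\int\Gamma_{9t}(z)\|f(\cdot-z)-f\|_r^r\,dz\longrightarrow0
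 \qquad\text{as }t\downarrow0.
\end{equation}

\subsection{Limiting semigroup}\label{limit}
Let $f\in C_c^\infty$ be real, and put
\[
 w_\eps=(1+\Lambda_\eps)^{-1}f=\int_0^\infty e^{-t}e^{-t\Lambda_\eps}f\,dt,
 \qquad
 J_\eps(w)=\int\bigl(|\nabla w|^2+|w-f|^2\bigr)\psi_\eps.
\]
The form domain $H$ in (A2) does not depend on $\eps>0$, by \eqref{w1}. The
resolvent equation is the Euler-Lagrange equation of $J_\eps$ on $H$. Thus,
with $m_\eps=J_\eps(w_\eps)$,
\[
 J_\eps(w)=m_\eps
 +\int\bigl(|\nabla(w-w_\eps)|^2+|w-w_\eps|^2\bigr)\psi_\eps,
 \qquad w\in H.
\]
If $0<\eta<\eps\le1$, then $\psi_1\le\psi_\eps\le\psi_\eta$, and so
\begin{equation}\label{cauchy}
 \int|w_\eta-w_\eps|^2\psi_1\le J_\eps(w_\eta)-m_\eps\le m_\eta-m_\eps.
\end{equation}
In particular, $m_\eps$ increases as $\eps\downarrow0$. It is bounded,
because $m_\eps\le J_\eps(f)\le\int|\nabla f|^2\psi_0$, which is finite by
\eqref{w4}. So \eqref{cauchy} shows that $w_\eps$ converges in
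$L^2(\psi_1dx)$, hence locally in measure. By Lemma~\ref{deriv} and
\eqref{holder},
\[
 |w_\eps|\le C\int_0^\infty e^{-t}M_tf\,dt\in L^r.
\]
By dominated convergence, $w_\eps$ converges in $L^r$. By \eqref{unif} and
density, $(1+\Lambda_\eps)^{-1}$ converges strongly on $L^r$.

Next,
\[
 \mu(\mu+\Lambda_\eps)^{-1}f-f
 =\int_0^\infty e^{-s}\bigl(e^{-(s/\mu)\Lambda_\eps}f-f\bigr)\,ds.
\]
By \eqref{unif} and \eqref{equi}, for every $f\in L^r$ this tends to zero as
$\mu\to\infty$, uniformly in $\eps$. So Trotter's theorem (A3) applies to
every sequence $\eps_k\downarrow0$. It gives the convergence stated in (ii)
and the strong continuity of $e^{-t\Lambda}$. Positivity, the $L^\infty$
contraction property and the consistency in $r$ are inherited from
$e^{-t\Lambda_\eps}$.

The bounds \eqref{unif} also pass to the strong limit. Dividing the second
one by $h$ and letting $h\downarrow0$, we get
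$\|\Lambda e^{-t\Lambda}f\|_r\le Ct^{-1}\|f\|_r$ for $f\in D(\Lambda)$. Since
$\Lambda$ is closed and densely defined, $e^{-t\Lambda}$ maps $L^r$ into
$D(\Lambda)$ and this estimate holds on all of $L^r$. By (A4), the semigroup
is bounded holomorphic. This proves (ii).

\subsection{A posteriori upper bound}\label{post}
Fix $t>0$. The functions $p_\eps(t,\cdot,\cdot)/G_t$ are bounded in
$L^\infty(\R^{2n})$. Take a weak-$*$ limit along a sequence
$\eps_k\downarrow0$, and write it as $p(t,\cdot,\cdot)/G_t$. If $f_1\in L^r$
and $f_2\in L^{r'}$, then $f_2(x)G_t(x,y)f_1(y)$ is integrable, by
\eqref{holder}. Therefore
\[
 \int f_2\,e^{-t\Lambda}f_1
 =\lim_k\iint f_2(x)p_{\eps_k}(t,x,y)f_1(y)\,dy\,dx
 =\iint f_2(x)p(t,x,y)f_1(y)\,dy\,dx.
\]
So $p$ is the kernel of $e^{-t\Lambda}$. Pointwise bounds that do not depend
on $\eps$ are preserved a.e.\ under weak-$*$ limits. Since
$\varphi_{t,\eps}\le\varphi_t$, assertion (iii) follows from (i). \qed

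\section{Proof of Corollary \ref{cor1}}\label{proofcor}

If $\nu=0$, then $p_\eps=p=\Gamma_t(x-y)$. Let $\nu>0$, and put
$k=n+\gamma/2>n$ and
\[
 F(\rho)=\frac{\rho^2}2-\frac k2\log\Bigl(1+\frac{\rho^2}k\Bigr),\qquad
 F'(\rho)=\frac{\rho^3}{k+\rho^2},\qquad\rho\ge0.
\]
The function $F$ is increasing and convex, and $0\le F(\rho)\le\rho^2/2$.

We repeat the proof of Proposition~\ref{key} with $\xi=\theta F(\rho)$, where
$\rho=|x-y|/\sqrt t$ and $0<\theta<1$. Identity \eqref{energy} and the bound
$E=O(t^{-n/2})$ are now justified by \eqref{classical} with
$4<\kappa<4/\theta$. We have
\[
 W=\frac\theta2F'(\rho)\bigl(\rho-\theta F'(\rho)\bigr)
 \ge\frac{\theta k}2\,\frac{\rho^4}{(k+\rho^2)^2}.
\]
Fix $m\in(n/2,k/2)$. There are $R\ge1$ and $\theta_0<1$ such that $W\ge m$
whenever $\rho\ge R$ and $\theta_0\le\theta<1$. Also, $\xi\le2R^2$ for
$\rho\le2R$. So Lemma~\ref{local} with $\delta=2/m$ gives
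$tE'+mE\le C/V(t,x)$, with $C$ independent of $\theta$. Since $m>n/2$, we can
integrate $(t^mE)'$ from zero as before. Letting $\theta\uparrow1$, we obtain
\[
 \int q_\eps(t,x,y)^2e^{F(|x-y|/\sqrt t)}\psi_\eps(y)\,dy\le\frac C{V(t,x)}.
\]
By the convexity and monotonicity of $F$,
\[
 \tfrac12F\Bigl(\frac{|x-z|}{\sqrt{t/2}}\Bigr)
 +\tfrac12F\Bigl(\frac{|y-z|}{\sqrt{t/2}}\Bigr)
 \ge F\Bigl(\frac{|x-y|}{\sqrt{2t}}\Bigr).
\]
Hence the computation \eqref{qbound} now gives
\[
 q_\eps(t,x,y)\le CK(t,x,y)\Bigl(1+\frac{|x-y|^2}{2kt}\Bigr)^{k/2}
 e^{-\frac{|x-y|^2}{4t}}.
\]
Apply \eqref{convert} and note that
$\frac k2+\frac\gamma4=\frac n2+\frac{\nu(N-1)}4$. This is the bound on
$p_\eps$. The bound on $p$ follows as in Section~\ref{post}. \qed

\appendix
\section{Classical results used in the proofs}\label{app}

In (A1) and (A2) the parameter $\eps>0$ is fixed, so $b_\eps$ is smooth and
bounded together with its derivatives. No uniformity in $\eps$ is claimed or
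used.

\smallskip
(A1) \cite[Chapters 1, 2]{F}. The kernel $p_\eps$ is smooth and strictly
positive. It solves $(\partial_t+\Lambda_\eps)p_\eps=0$ in $(t,x)$, satisfies
$\int p_\eps(t,x,y)\,dy=1$, and defines a strongly continuous semigroup on
each $L^r$, $1\le r<\infty$. For every $\kappa>4$ and $T>0$,
\begin{equation}\label{classical}
 p_\eps(t,x,y)+\sqrt t\,|\nabla_xp_\eps(t,x,y)|
 \le C_{\eps,\kappa,T}\,t^{-n/2}e^{-\frac{|x-y|^2}{\kappa t}},
 \qquad0<t\le T.
\end{equation}

(A2) In $L^2(\psi_\eps dx)$ the same kernel defines the semigroup of the
non-negative self-adjoint operator associated with the form
$\int|\nabla w|^2\psi_\eps$ on $H=\{w:\ w,|\nabla w|\in L^2(\psi_\eps dx)\}$.
Indeed, multiplication by $\sqrt{\psi_\eps}$ maps $H$ onto $W^{1,2}(\R^n)$
and turns $\Lambda_\eps$ into the Schr\"odinger operator
$-\Delta+\frac14|b_\eps|^2-\frac12\operatorname{div}b_\eps$, whose potential
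is smooth and bounded. In particular, $p_\eps(t,x,y)/\psi_\eps(y)$ is
symmetric.

\smallskip
(A3) Trotter's approximation theorem \cite[Chapter IX, \S2]{Ka}. Let
$e^{-tA_k}$ be strongly continuous semigroups on a Banach space, with
$\sup_{k,t}\|e^{-tA_k}\|<\infty$. Suppose that $(1+A_k)^{-1}$ converges
strongly, and that for every $f$ we have $\mu(\mu+A_k)^{-1}f\to f$ as
$\mu\to\infty$, uniformly in $k$. Then $e^{-tA_k}$ converges strongly,
locally uniformly in $t\ge0$, to a strongly continuous semigroup.

\smallskip
(A4) \cite[Theorem II.4.6]{EN}. A bounded strongly continuous semigroup
$e^{-t\Lambda}$ is bounded holomorphic if its range lies in $D(\Lambda)$ for
$t>0$ and $\sup_{t>0}\|t\Lambda e^{-t\Lambda}\|<\infty$.

\end{document}
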